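\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\rdA}{\mathrm{dA}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\title{\sc The Local Circular Law from\\ Two Moments of a Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The local circular law states that the eigenvalues of a random matrix with
independent centered entries of variance $1/N$ fill the unit disk uniformly down
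to the scale $N^{-1/2+\e}$. We give a short, self-contained proof. The
characteristic polynomial is bounded above through its second moment, and below
through an inverse moment of a Gram determinant, which obeys the same linear
recursion as an inequality. The proof needs no self-consistent equation, no local
law for singular values and no Littlewood--Offord theory. It treats the bulk, the
edge and the exterior of the disk at once, for real or complex entries with
bounded moments.
\end{abstract}

\noindent{\bf AMS Subject Classification (2020):} 60B20, 15B52.

\smallskip
\noindent{\it Keywords:} local circular law, characteristic polynomial, harmonic mean.

\section{Introduction}

Let $X$ be an $N\times N$ matrix with independent centered entries of variance
$1/N$. For Gaussian entries the joint law of the eigenvalues
$\mu_1,\dots,\mu_N$ is explicit, and their limiting distribution, uniform on the
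unit disk, can be computed from it; see Ginibre \cite{Gin} and Edelman
\cite{Ede}. For other entries one starts, following Girko \cite{Gir}, from the
identity
\begin{equation}\label{girko}
\sum_{j=1}^N F(\mu_j)=\frac1{4\pi}\int \Delta F(z)\,\log|\det(X-z)|^2\,\rdA(z),
\end{equation}
where $\rdA$ is Lebesgue measure on $\C$, and studies the determinant through the
singular values of $X-z$. The small singular values were first controlled by Bai
\cite{Bai}, for entries with a density. Invertibility estimates such as those of
Rudelson and Vershynin \cite{RV} led to the improvements \cite{GT,PZ,TV08}, and
Tao and Vu \cite{TV10} obtained the circular law for i.i.d.\ entries with only
two moments.

Bourgade, Yau and Yin \cite{BYY} proved that the law persists down to the scale
$N^{-1/2+\e}$ away from the unit circle. The edge was treated in
\cite{BYY2,Yin}. Other proofs and extensions are due to Tao and Vu \cite{TV15},
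who compare with Gaussian matrices under a moment matching condition, to G\"otze,
Naumov and Tikhomirov \cite{GNT}, who weaken the moment assumptions, and to Alt,
Erd\H{o}s and Kr\"uger \cite{AEK1,AEK2}, who allow a variance profile. All these
arguments rest on fine estimates for the Green function of the Hermitization of
$X-z$. They also need a separate bound on its smallest singular value, which for
discrete entries comes from Littlewood--Offord theory.

In this paper we prove the local circular law without either ingredient. The
second moment of $\det(X-z)$ is explicit, and its logarithm agrees, up to
$O(\log N)$, with the value predicted by the circular law. Markov's inequality
therefore gives the correct upper bound on the determinant. The matching lower
bound comes from two observations.

First, when a row is added to a rectangular submatrix of $X-z$, the conditional
mean of the new Gram determinant is a positive linear combination of two earlier
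Gram determinants. The conditional \emph{harmonic} mean is almost as large, and
harmonic means are superadditive. Hence they satisfy, as an inequality, the
recursion that generates the second moment. This handles all but $N^\delta$ of the
rows, for any small $\delta>0$.

Second, by subharmonicity the lower bound is needed at only one point of each
small disk. Eigenvectors with distinct eigenvalues are linearly independent, so a
new row can nearly annihilate the determinant at many points only if it satisfies
many independent linear constraints. This handles the remaining rows.

The closest work in strategy is that of Han and Song \cite{HS}, who also compare
the log-determinant with the logarithm of its second moment. They use a fourth
moment bound and concentration to reach precision $o(N)$. This gives the global
law for very general variance profiles, under a condition on the entries which
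excludes atoms. The local law requires precision $N^\e$. The second moment itself
is classical (see \cite{Ede} and the references in \cite{HS}), and the
orthogonality behind it was used outside the disk by Bordenave, Chafa\"{\i} and
Garc\'{\i}a-Zelada \cite{BCG}. From \cite{TV10} we take the use of distances
between rows and subspaces and the negative second moment identity, and from
\cite{GT} the averaging of $z$ over a tiny disk. Concentration of the
log-determinant is also the route to the local law in \cite{TV15}. Adding rows
and columns one at a time is central to the proof of the sparse circular law by
Sah, Sahasrabudhe and Sawhney \cite{SSS}. We have not found the two observations
above (Proposition \ref{inverse} and Lemma \ref{shifts}) in the literature.

Apart from linear algebra and the submean property, we quote only Burkholder's
martingale inequality and Bernstein's inequality for polynomials. The method
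concerns eigenvalues: it does not recover the Green function estimates of
\cite{BYY}, which have other uses.

\section{The local circular law}

Throughout, the entries of $X$ are independent, real or complex, and satisfy
\begin{equation}\label{moments}
\E X_{ij}=0,\qquad \E|X_{ij}|^2=\frac1N,\qquad
\sup_{N,i,j}\E|\sqrt N X_{ij}|^p<\infty\quad\text{for every }p.
\end{equation}
They need not be identically distributed. The uniform subexponential decay
assumed in \cite{BYY} implies the last condition. We write $B(w,r)$ for the
closed disk with center $w$ and radius $r$, and $\D=B(0,1)$.

\begin{definition}
An event holds \emph{with overwhelming probability} if, for each $D>0$, its
probability is at least $1-N^{-D}$ for all $N\ge N_0(D)$. We write $W\prec\Psi$
if, for each $\e>0$, we have $|W|\le N^\e\Psi$ with overwhelming probability.
\end{definition}

Constants $C$ and thresholds $N_0$ depend only on the bounds in \eqref{moments}
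and on the parameters declared to be fixed. We may therefore intersect $N^C$
events of overwhelming probability. We always take $N$ large.

\begin{theorem}\label{main}
Assume \eqref{moments} and fix $\e,D,R>0$. With overwhelming probability, every
$\mathcal C^2$ function $F$ supported in $B(0,R)$ satisfies
\[
\Big|\sum_{j=1}^N F(\mu_j)-\frac N\pi\int_\D F\,\rdA\Big|
\le N^\e\|\Delta F\|_{L^1}+N^{-D}\|\nabla F\|_\infty .
\]
\end{theorem}

Taking $F(z)=f(N^a(z-z_0))$, for which $\|\Delta F\|_{L^1}=\|\Delta f\|_{L^1}$,
and multiplying by $N^{-1+2a}$, we obtain the main theorem of \cite{BYY}, with no
restriction on the distance from $z_0$ to the unit circle.

\begin{corollary}\label{lcl}
Assume \eqref{moments} and fix $C>0$. Let $a\in(0,1/2]$ and $|z_0|\le C$, and let
$f$ be smooth and supported in $B(0,C)$, with $\|\nabla f\|_\infty\le N^C$. Both
$z_0$ and $f$ may depend on $N$. Put $f_{z_0}(z)=N^{2a}f(N^a(z-z_0))$. If $f$ is
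normalized so that $\|\Delta f\|_{L^1}\ge N^{-C}$, then
\begin{equation}\label{byy}
\frac1N\sum_{j=1}^N f_{z_0}(\mu_j)-\frac1\pi\int_\D f_{z_0}\,\rdA
\;\prec\; N^{-1+2a}\|\Delta f\|_{L^1}.
\end{equation}
With no normalization, \eqref{byy} holds with $N^{-D}$ added to the right side,
for any fixed $D$.
\end{corollary}

No normalization is written in \cite{BYY}, but one has to be understood there.
Both sides of \eqref{byy} are homogeneous in $f$, so upper bounds on $f$ and
$\nabla f$ say nothing until the size of $f$ is fixed. Appendix \ref{app:norm}
shows that \eqref{byy} is false for Bernoulli matrices if $f$ may be arbitrarily
small. Our normalization holds for every nonzero $f$ independent of $N$. It also
holds whenever $\int f\,\rdA$ is bounded below by a fixed negative power of $N$
(after increasing $C$), and so for any approximate delta function, because
$4\int f\,\rdA=\int|z|^2\Delta f\,\rdA$.

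\section{Logarithmic potential and determinant estimate}

We rescale the entries to have unit variance, and set
\[
\Xi=(\xi_{ij})=\sqrt N X,\qquad Y_w=\Xi-wI,\qquad L(w)=\log|\det Y_w|^2-h(w),
\]
where
\[
h(w)=\begin{cases} N\log N-N+|w|^2,& |w|^2\le N,\\ N\log|w|^2,& |w|^2\ge N.\end{cases}
\]
The function $h$ is $\mathcal C^1$, with $|\nabla h|\le2\sqrt N$ and
$\Delta h=4\cdot\mathbf 1_{|w|^2\le N}$. Thus \eqref{girko} takes the form
\begin{equation}\label{laplace}
\Delta L=4\pi\nu,\qquad
\nu=\sum_{j=1}^N\delta_{\sqrt N\mu_j}-\frac1\pi\mathbf 1_{|w|^2\le N}\,\rdA,
\end{equation}
in the sense of distributions. For a function $g$, let $g_r(w)$ denote its
average over $B(w,r)$. Since $\zeta\mapsto L(\zeta)+|\zeta-w|^2$ is subharmonic,
\begin{equation}\label{submean}
L(w)\le L_r(w)+r^2/2 .
\end{equation}
The key estimate says that $L$ is nowhere large, and is close to zero somewhere
in every small disk.

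\begin{theorem}[Determinant estimate]\label{det}
Fix $\e>0$ and $b\ge1$, and let $\rho=N^{-b}$. With overwhelming probability,
for all $|w|\le N/2$,
\[
L(w)\le N^\e\qquad\text{and}\qquad \max_{B(w,\rho)}L\ge-N^\e .
\]
\end{theorem}

We deduce Theorem \ref{main} from it in Section \ref{sec:main}, and prove it in
Sections \ref{sec:rect} and \ref{sec:det}.

\section{Properties of the second moment}

For $n\ge0$, define
\[
M_n(w)=\sum_{j=0}^n\binom nj\,j!\,|w|^{2(n-j)}=n!\sum_{i=0}^n\frac{|w|^{2i}}{i!}.
\]

\begin{lemma}\label{second}
Uniformly in $w\in\C$, we have
\[
\E|\det Y_w|^2=M_N(w),\qquad \log M_N(w)=h(w)+O(\log N),\qquad
M_n(w)\le(n+|w|^2)M_{n-1}(w).
\]
\end{lemma}

\begin{proof}
Summing over subsets $S\subset\{1,\dots,N\}$ and permutations $\pi$ of $S$,
\[
\det Y_w=\sum_{S,\pi}(-w)^{N-|S|}\sgn(\pi)\prod_{i\in S}\xi_{i\pi(i)} .
\]
The products are distinct square-free monomials in independent centered variables
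of unit variance, so they are orthonormal. This gives the first claim.

Put $s=|w|^2$. If $s\le N$, then $M_N=N!\,e^s\,\P(\mathrm{Poisson}(s)\le N)$,
and this probability is at least $1/(N+1)$ by Markov's inequality. Stirling's
formula then gives the second claim. If $s\ge N$, then $s^i/i!$ is nondecreasing
for $i\le N$, so $s^N\le M_N\le(N+1)s^N$. The last claim follows from
$M_n=nM_{n-1}+s^n$ and $s^{n-1}\le M_{n-1}$.
\end{proof}

\section{Proof of Theorem \ref{main}, the local circular law}\label{sec:main}

Let $K=N^\e$ and $\rho=N^{-D-1}$, and work on the event of Theorem \ref{det}.
Given $|w|\le N/4$, choose $w_*\in B(w,\rho)$ with $L(w_*)\ge-K$. The function
$K-L$ is nonnegative on $B(w_*,2\rho)$, which contains $B(w,\rho)$. By
\eqref{submean},
\[
0\le K-L_\rho(w)\le4\big(K-L_{2\rho}(w_*)\big)\le4(2K+2\rho^2)\le 9K .
\]
Hence $|L_\rho|\le8K$ on $B(0,N/4)$.

Put $G(w)=F(w/\sqrt N)$. This function is supported in $B(0,N/4)$, and the
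quantity to be estimated is $\int G\,\rd\nu$. By \eqref{laplace} and Fubini's
theorem,
\[
\Big|\int G_\rho\,\rd\nu\Big|=\frac1{4\pi}\Big|\int L_\rho\,\Delta G\,\rdA\Big|
\le K\|\Delta G\|_{L^1}=N^\e\|\Delta F\|_{L^1}.
\]
Since $\nu$ has total variation at most $2N$,
\[
\Big|\int(G-G_\rho)\,\rd\nu\Big|\le2N\rho\|\nabla G\|_\infty\le N^{-D}\|\nabla F\|_\infty .
\]
Adding the two bounds proves the theorem. \qed

\section{Lower bound for rectangular determinants}\label{sec:rect}

Fix $\delta\in(0,1/2)$ and set
\[
\ell=\lceil N^\delta\rceil,\qquad n=N-\ell,\qquad \eta=1/N .
\]
Let $Y_w^{[k]}$ consist of the first $k$ rows of $Y_w$, and let
$V_k(w)=\det\big(Y_w^{[k]}Y_w^{[k]*}\big)$. Thus $V_N=|\det Y_w|^2$. In this
section we bound $V_n$ from below. We use the following consequence of a standard
moment bound for quadratic forms; it is proved in Appendix \ref{app:ld}.

\begin{lemma}\label{ld}
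Let $x$ be a row of $\Xi$, possibly with some entries deleted. Let $v$ be a
deterministic row vector and $Q$ a deterministic Hermitian matrix with
$0\le Q\le I$ and $\tr Q\ge\ell$. Put
\[
q=(x+v)Q(x+v)^*,\qquad m=\E q=\tr Q+vQv^* .
\]
Then, uniformly in $v$ and $Q$:
\begin{enumerate}
\item[(i)] $q\ge1$ with overwhelming probability;
\item[(ii)] $\E\,(q+\eta)^{-1}\le(m-C_0)^{-1}$ for a constant $C_0$.
\end{enumerate}
\end{lemma}

\subsection{The inverse moment}

For a positive random variable $V$ with $\E V^{-1}<\infty$, let
$H(V)=1/\E V^{-1}$ be its harmonic mean. It is homogeneous of degree one and
superadditive:
\begin{equation}\label{super}
H(V+V')\ge H(V)+H(V') .
\end{equation}
Indeed, $(V+V')^{-1}\le\theta^2/V+(1-\theta)^2/V'$ by the Cauchy--Schwarz
inequality, and it suffices to take expectations with
$\theta=H(V)/(H(V)+H(V'))$. No independence is needed.

\begin{proposition}\label{inverse}
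For every $w\in\C$,
\[
\E\,\frac1{\det\big(Y_w^{[n]}Y_w^{[n]*}+\eta\big)}\le\frac1{M_n(w)} .
\]
\end{proposition}

\begin{proof}
For $0\le k\le n$ and $T\subset\{k+1,\dots,N\}$ with $|T|\ge\ell$, let $Y_{k,T}$
be the submatrix of $Y_w$ with rows $\{1,\dots,k\}$ and columns
$\{1,\dots,k\}\cup T$. Set
\[
V(k,T)=\det(Y_{k,T}Y_{k,T}^*+\eta),\qquad V(0,T)=1 .
\]
Let $k\ge1$, and write $T'=T\cup\{k\}$ and $t=|T|-\ell$. The matrix $Y_{k,T}$ is
obtained from $Z=Y_{k-1,T'}$ by appending the row $y=x-we_k^*$, where $x$ is part
of the $k$th row of $\Xi$. By Schur's formula,
\[
V(k,T)=V(k-1,T')\,(\eta+yQy^*),\qquad Q=I-Z^*(ZZ^*+\eta)^{-1}Z .
\]
We have $0\le Q\le I$, and $Q$ is the identity on the kernel of $Z$, so
$\tr Q\ge|T|+1$. Let $c$ be the column of $Z$ with label $k$. Deleting it leaves
$Y_{k-1,T}$, and therefore
\[
Q_{kk}=1-c^*(ZZ^*+\eta)^{-1}c=\frac{\det(ZZ^*-cc^*+\eta)}{\det(ZZ^*+\eta)}
=\frac{V(k-1,T)}{V(k-1,T')} .
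\]
Condition on the first $k-1$ rows of $\Xi$, and apply Lemma \ref{ld}(ii) with
$v=-we_k^*$. Since $C_0\le\ell$, we have $m-C_0\ge t+1+|w|^2Q_{kk}$. Hence
\[
\E\,\frac1{V(k,T)}\le\E\,\frac1{(t+1)V(k-1,T')+|w|^2V(k-1,T)} ,
\]
and \eqref{super} gives
\begin{equation}\label{recursion}
H\big(V(k,T)\big)\ge(t+1)\,H\big(V(k-1,T')\big)+|w|^2H\big(V(k-1,T)\big).
\end{equation}
By Pascal's rule, the numbers
\[
M(k,t)=\sum_{j=0}^k\binom kj\frac{(t+j)!}{t!}\,|w|^{2(k-j)}
\]
satisfy $M(0,t)=1$ and $M(k,t)=(t+1)M(k-1,t+1)+|w|^2M(k-1,t)$. Induction on $k$
thus yields $H(V(k,T))\ge M(k,|T|-\ell)$. For $k=n$ and $T=\{n+1,\dots,N\}$ this
is the claim, because $M(n,0)=M_n(w)$.
\end{proof}

\subsection{Removing the regularization}

\begin{corollary}\label{rect}
For each $|w|\le N$, with overwhelming probability,
$\log V_n(w)\ge h(w)-C\ell\log N$.
\end{corollary}

\begin{proof}
Write $\Gamma=Y_w^{[n]}Y_w^{[n]*}$. By Proposition \ref{inverse} and Markov's
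inequality, $\det(\Gamma+\eta)\ge e^{-\ell}M_n(w)$ with probability at least
$1-e^{-\ell}$. By Lemma \ref{second},
$\log M_n(w)\ge h(w)-C\ell\log N$.

It remains to remove $\eta$. Let $y_i$ be the $i$th row of $Y_w^{[n]}$ and $P_i$
the orthogonal projection onto the kernel of the other $n-1$ rows. The squared
distance from $y_i$ to the span of those rows is $y_iP_iy_i^*$. As $P_i$ is
independent of $y_i$ and has rank greater than $\ell$, Lemma \ref{ld}(i) shows
that, with overwhelming probability, all these distances are at least $1$. Then
$\Gamma$ is invertible, and Schur's formula gives
$(\Gamma^{-1})_{ii}=(y_iP_iy_i^*)^{-1}\le1$. Consequently
\[
\det(\Gamma+\eta)\le\exp(\eta\tr\Gamma^{-1})\det\Gamma\le e\,V_n(w).\qedhere
\]
\end{proof}

\section{Proof of the determinant estimate}\label{sec:det}

\subsection{Adding one row at several points}

Let $d_k(w)$ be the distance from the $k$th row of $Y_w$ to the span of the
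preceding rows, so that $V_k=d_k^2\,V_{k-1}$. For $k$ close to $N$ this span may
have small codimension, and Lemma \ref{ld} does not apply at a single point $w$.
We recover the missing dimensions by using $\ell$ points at once.

\begin{lemma}\label{shifts}
Fix $\gamma>0$, and let $n<k\le N$. Let $w_1,\dots,w_\ell\in B(0,N)$ be measurable
functions of the first $k-1$ rows of $\Xi$, with $|w_i-w_j|\ge N^{-\gamma}$ for
$i\ne j$. Then, with overwhelming probability,
\[
\max_i d_k(w_i)\ge N^{-(\gamma+3)\ell}.
\]
\end{lemma}

\begin{proof}
Let $\Xi_k$ be the upper left $k\times k$ block of $\Xi$, and $x$ its last row.
For each $i$, choose a unit vector $u_i\in\C^k$ annihilated by the first $k-1$
rows of $\Xi_k-w_i$, as a measurable function of the first $k-1$ rows of $\Xi$.
Then
\[
(\Xi_k-w_i)u_i=\beta_ie_k,\qquad \beta_i=xu_i-w_iu_i(k),\qquad |\beta_i|\le d_k(w_i),
\]
where the inequality is seen by extending $u_i$ by zeros to a vector of $\C^N$.
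Let $U$ be the matrix with columns $u_i$, let
$W=\mathrm{diag}(w_1,\dots,w_\ell)$, and let $\beta$ be the row vector
$(\beta_i)$. We have
\begin{equation}\label{sylvester}
UW=\Xi_kU-e_k\beta .
\end{equation}
Put $\sigma=\min_{\|c\|=1}\|Uc\|$. We show that $\|\beta\|\ge\sigma$, and then
that $\sigma$ and $\|\beta\|$ cannot both be small.

Condition on the first $k-1$ rows. If $\sigma>0$, then $U$ has rank $\ell$, so
$\beta=(x+v)U$ for a row vector $v$ determined by the conditioning. Moreover
$UU^*\ge\sigma^2P$, where $P$ is the orthogonal projection onto the range of $U$.
By Lemma \ref{ld}(i) with $Q=P$, we have $\|\beta\|\ge\sigma$ with overwhelming
probability. This is trivially true if $\sigma=0$.

By \eqref{moments}, with overwhelming probability all entries of $\Xi$ have
modulus at most $N$, so that $\|\Xi_k\|\le N^2$. On this event, \eqref{sylvester}
shows that the seminorm $\phi(c)=\|Uc\|+\|\beta\|\,\|c\|$ on $\C^\ell$ satisfies
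\[
\phi\big((W-w_j)c\big)\le(N^2+N)\|Uc\|+(1+2N)\|\beta\|\,\|c\|\le2N^2\phi(c).
\]
Take a unit vector $c$ with $\|Uc\|=\sigma$, and an index $i$ with
$|c_i|\ge\ell^{-1/2}$. Since
\[
\prod_{j\ne i}(W-w_j)\,c=c_i\prod_{j\ne i}(w_i-w_j)\,e_i
\qquad\text{and}\qquad \phi(e_i)\ge\|u_i\|=1,
\]
we obtain
$\ell^{-1/2}N^{-\gamma(\ell-1)}\le(2N^2)^{\ell-1}(\sigma+\|\beta\|)$. Finally,
$\sigma+\|\beta\|\le2\|\beta\|\le2\ell^{1/2}\max_jd_k(w_j)$, and the lemma
follows.
\end{proof}

\subsection{Proof of Theorem \ref{det}}

We may assume $\e<1$, and we take $\delta=\e/3$.

\medskip\noindent{\it The upper bound.}
Lemma \ref{second} gives $\E e^{L(w)}\le N^C$ for all $w$. By Markov's
inequality, $\int_{B(0,N)}e^L\,\rdA\le\exp(N^\e/2)$ with overwhelming
probability. On this event, \eqref{submean} and Jensen's inequality give, for all
$|w|\le N/2$,
\[
L(w)\le\frac12+\log\Big(\frac1\pi\int_{B(w,1)}e^L\,\rdA\Big)\le N^\e .
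\]

\medskip\noindent{\it The lower bound.}
Let $|w_0|\le N/2$, and put $\mathcal B=B(w_0,\rho/2)$ and
$S_k=\max_{\mathcal B}V_k$. We claim that for $n<k\le N$, with overwhelming
probability,
\begin{equation}\label{step}
S_k\ge\tfrac14N^{-2(b+5)\ell}S_{k-1}.
\end{equation}
By the Cauchy--Binet formula, $V_{k-1}(w)=\|p(w)\|^2$, where $p(w)$ is the vector
of maximal minors of $Y_w^{[k-1]}$. Its entries are polynomials in $w$ of degree
at most $N$. Bernstein's inequality \cite[Chapter 14]{RS} states that a polynomial
$g$ of degree at most $N$ satisfies $\max|g'|\le(N/r)\max|g|$ on any closed disk
of radius $r$. Applying it to $u^*p$ for all unit vectors $u$, we get
$\|p'\|\le2N\rho^{-1}S_{k-1}^{1/2}$ on $\mathcal B$. Hence $V_{k-1}\ge S_{k-1}/4$
at every point of $\mathcal B$ within distance $\rho/(4N)$ of a maximizer. Among
these points choose $w_1,\dots,w_\ell$ on a segment, with spacing $\rho N^{-2}$,
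as measurable functions of the first $k-1$ rows. Since $V_k=d_k^2V_{k-1}$, Lemma
\ref{shifts} with $\gamma=b+2$ gives \eqref{step}.

Multiply the $\ell$ inequalities \eqref{step}, and bound $S_n\ge V_n(w_0)$ by
Corollary \ref{rect}. With overwhelming probability,
\[
\max_{w\in\mathcal B}\,\log|\det Y_w|^2=\log S_N\ge h(w_0)-C\ell^2\log N .
\]
Since $|h-h(w_0)|\le1$ on $\mathcal B$, this gives
$\max_{\mathcal B}L\ge-N^\e$. Now let $w_0$ run over a $(\rho/2)$-net of
$B(0,N/2)$ with at most $N^C$ points. Every disk $B(w,\rho)$ with $|w|\le N/2$
contains one of the disks $B(w_0,\rho/2)$, so a union bound completes the proof.
\qed

\appendix

\section{Large deviation estimate}\label{app:ld}

\begin{proof}[Proof of Lemma \ref{ld}]
We first recall the proof of a moment bound which goes back to Whittle
\cite{Whi}. Write $\|\cdot\|_p$ for the $L^p(\P)$ norm, with $p\ge2$. For
martingale differences $D_i$, Burkholder's inequality \cite{Bur} states that
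$\|\sum_iD_i\|_p\le C_p\|(\sum_i|D_i|^2)^{1/2}\|_p$. By Minkowski's inequality it
implies $\|\sum_iD_i\|_p^2\le C_p\sum_i\|D_i\|_p^2$. Now $q-m$ is the sum of the
martingale differences
\[
D_i=Q_{ii}(|x_i|^2-1)+2\re\Big[x_i\Big((Qv^*)_i+\sum_{j<i}Q_{ij}\bar x_j\Big)\Big].
\]
Apply the inequality to the sum over $i$ and to the inner sums over $j$. Using
\eqref{moments} and $Q^2\le Q$, we get
\[
\|q-m\|_p^2\le C_p\big(\tr Q^2+vQ^2v^*\big)\le C_p\,m .
\]
In particular $\P(q<m/2)\le C_p\,m^{-p}$ for every $p$. Since $m\ge N^\delta$,
this proves (i).

For (ii), we use the identity
\[
\frac1{q+\eta}=\frac1{m+\eta}-\frac{q-m}{(m+\eta)^2}
+\frac1{(m+\eta)^2}\cdot\frac{(q-m)^2}{q+\eta}.
\]
The middle term has mean zero. Taking $p=2+1/\delta$ above, we have
\[
\E\,\frac{(q-m)^2}{q+\eta}\le\frac2m\,\E(q-m)^2+Nm^2\,\P(q<m/2)\le C_0 .
\]
Therefore $\E(q+\eta)^{-1}\le m^{-1}+C_0m^{-2}\le(m-C_0)^{-1}$.
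\end{proof}

\section{Normalization of the test function}\label{app:norm}

We show that \eqref{byy} can fail for a smooth $f\ge0$, supported in $B(0,2)$ and
with $\|f\|_\infty,\|\nabla f\|_\infty\le1$, if no lower bound on its size is
imposed. This appendix is not used in the proofs above.

Let the $\xi_{ij}$ be independent uniform signs, and take $z_0=0$ and $a=1/4$.
Let $S$ be the finite set of all points of $\D$ which occur as $N^a\mu_j$ for some
choice of the signs. Theorem \ref{main}, applied to a bump function, shows that
with overwhelming probability some $N^a\mu_j$ lies in $\D$, and hence in $S$.

Let $\psi\ge0$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on
$[2,\infty)$. The function $g_t(z)=\psi(-t^{-1}\log|z|)$ is smooth and supported
in $B(0,e^{-t})$, with $g_t(0)=1$ and
$\|\Delta g_t\|_{L^1}=2\pi t^{-1}\|\psi''\|_{L^1}$. Put
$f=\sum_{s\in S}g_t(\cdot-s)$, with $t=t(N)$ so large that
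$N\|f\|_{L^1}+N\|\Delta f\|_{L^1}\le1$. With overwhelming probability, the left
side of \eqref{byy} is at least
\[
N^{-1+2a}\big(1-N\|f\|_{L^1}\big)\ge N\cdot N^{-1+2a}\|\Delta f\|_{L^1},
\]
so \eqref{byy} fails. Multiplying $f$ by a small positive number preserves this
failure and ensures $\|f\|_\infty,\|\nabla f\|_\infty\le1$.

\end{document}
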